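\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks]{hyperref}
\usepackage[width=5.65in,height=8.0in,centering]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\Mnat}{$\text{M}^\natural$}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Geometric means and log-concavity]{Geometric means of Lorentzian polynomials and log-concavity for set functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

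\begin{abstract}
We show that if the homogeneous generating polynomial $Z_{q,\nu}$ of an arbitrary set function $\nu$ is Lorentzian at one value $q_0<1$, then it is Lorentzian for all $q\in[q_0,1]$. The theorem of Ardila-Mantilla--Cristancho--Denham--Eur--Huh--Wang on gross substitutes is a limiting case. More generally, we determine all polynomials whose coefficientwise geometric means with Lorentzian polynomials are Lorentzian. The proofs rest on a sharp rank $1$ upper bound for entrywise powers of Euclidean distance matrices. As applications, we find the equality cases of Mason's inequality for valuated matroids, and we show that sums of $p$-th powers of principal minors of positive semidefinite matrices obey Newton's inequalities exactly when $p\le 2$. We also prove the vector-valued Maclaurin conjecture of Brazitikos--McIntyre.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $E$ is a set with $n$ elements. To a function $c\colon 2^E\to\R_{\ge0}$ we attach its \emph{homogeneous generating polynomial} and its \emph{rank sequence},
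\[
Z_c(\x,y)\coloneqq\sum_{S\subseteq E}c(S)\,\x^Sy^{n-|S|},\qquad I_k=I_k(c)\coloneqq\sum_{|S|=k}c(S),
\]
where $\x^S=\prod_{i\in S}x_i$. We call $c$ \emph{Lorentzian} if $Z_c$ is a Lorentzian polynomial in the sense of Br\"and\'en and Huh \cite{BH}; the definitions are collected in Section~\ref{sec:background}. The rank sequence of a Lorentzian function is \emph{ultra log-concave}: it has no internal zeros, and
\begin{equation}\tag{M}\label{eq:M}
I_k^2\ge\Big(1+\frac1k\Big)\Big(1+\frac1{n-k}\Big)I_{k-1}I_{k+1}\quad\text{for }0<k<n.
\end{equation}

Mason \cite{Mason} conjectured \eqref{eq:M} for the indicator function of the independent sets of a matroid, and this function was shown to be Lorentzian in \cite{ALOV3,BH}. Ardila-Mantilla, Cristancho, Denham, Eur, Huh, and Wang \cite[Theorem 1.5]{ACDEHW} proved much more: if $\nu\colon2^E\to\R\cup\{-\infty\}$ is \Mnat-concave, that is, if it has the gross substitutes property, then $Z_{q,\nu}\coloneqq Z_{q^{-\nu}}$ is Lorentzian for all $0<q\le1$. Here $q^\infty=0$. The converse is due to Eur and Huh \cite{EH}. Schweitzer \cite{Schweitzer} has since used this theorem to obtain \eqref{eq:M} when $\nu$ is a sum of two \Mnat-concave functions.

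Our main result, Theorem~\ref{thm:power}, contains the theorem of \cite{ACDEHW} as a limiting case and makes no concavity assumption:
\begin{quote}
For every set function $\nu$ and every $0<q_0<1$, if $Z_{q_0,\nu}$ is Lorentzian, then $Z_{q,\nu}$ is Lorentzian for all $q_0\le q\le1$.
\end{quote}
Theorem~\ref{thm:centers} extends this to arbitrary Lorentzian polynomials and identifies every normalization of the coefficients for which it holds. The main tool is Theorem~\ref{thm:matrix}, which extends the tree inequality of \cite{ACDEHW} to all finite configurations of points on a sphere. We now state these results and their consequences.

\subsection{Powers of set functions}

\begin{theorem}\label{thm:power}
If $c\colon2^E\to\R_{\ge0}$ is Lorentzian, then $c^p$ is Lorentzian for all $0<p\le1$.
\end{theorem}

To recover \cite[Theorem 1.5]{ACDEHW}, let $\nu$ be \Mnat-concave and $0<q\le1$. The function $q^{-\nu(S)/p}/(n-|S|)!$ is Lorentzian by \cite[Theorem 3.14]{BH}. Its $p$-th power tends to $q^{-\nu(S)}$ as $p\to0$, so $q^{-\nu}$ is Lorentzian.

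It was known that the Lorentzian property survives when the \emph{factorially normalized} coefficients are raised to a power $p\le1$; see \cite[Proposition 3.25]{BH}, and \cite{ALOV2,RSJ} for versions for set functions. Applied to $Z_c$, this gives only that $c(S)^p/(n-|S|)!^{1-p}$ is Lorentzian, and hence \eqref{eq:M} for $c^p$ with the second factor weakened to $(1+\frac1{n-k})^p$. Theorem~\ref{thm:power} removes this loss.

The functions in the next two examples are Lorentzian, although their logarithms are in general not \Mnat-concave.

\begin{example}[Strongly Rayleigh functions]\label{ex:SR}
A function $c\ge 0$ is \emph{strongly Rayleigh} if $\sum_Sc(S)\x^S$ has no zero with all $x_i$ in the open upper half-plane. Such a function is Lorentzian by \cite[Theorem 4.5]{BBL} and \cite[Proposition 2.2]{BH}. The basic example is the principal minor function $c(S)=\det A_S$ of a positive semidefinite matrix $A$ \cite{BBL}.
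\end{example}

\begin{example}[Projections and lattice points]
For a convex body $K\subseteq\R^E$, let $c(S)$ be the volume of its projection to $\R^{E\setminus S}$. Then $Z_c$ is the volume of $yK+\sum_ix_i[0,e_i]$, so $c$ is Lorentzian \cite[Theorem 4.1]{BH}. Hou and Thawinrak \cite{HT} proved that $c$ is also Lorentzian when $c(S)$ counts the lattice points with support $E\setminus S$ in an integral polymatroid.
\end{example}

For $p<1$ we can say exactly when \eqref{eq:M} is tight.

\begin{theorem}\label{thm:equality}
Let $c$ be Lorentzian and $0<p<1$. The rank sequence of $c^p$ is ultra log-concave. If $I_k(c^p)>0$, then equality holds in \eqref{eq:M} if and only if there are $a,s>0$ such that $c(S)^p=as^{|S|}$ whenever $k-1\le|S|\le k+1$.
\end{theorem}

Since $q^{-\nu}=(q^{-2\nu})^{1/2}$, this determines the equality cases of \cite[Theorem 1.4]{ACDEHW}: for \Mnat-concave $\nu$, $q<1$, and $I_k>0$, the inequality is strict unless $\nu(S)$ is a finite affine function of $|S|$ on these three levels. Ordinary matroids were treated by Murai, Nagaoka, and Yazawa \cite{MNY}. In Corollary~\ref{cor:coeff} we also extend the coefficientwise inequalities of \cite{ACDEHW,CCLW}.

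\begin{example}[The range of $p$ is optimal]
For $n=3$, the polynomial $Z_c=y^3+(x_1+x_2)y^2+\frac43x_1x_2y$ is Lorentzian, since its support is M-convex and its partial derivatives are products of nonnegative linear forms. For $c^p$ and $k=1$, inequality \eqref{eq:M} reads $4\ge3(4/3)^p$. This fails for every $p>1$.
\end{example}

\subsection{Geometric means of Lorentzian polynomials}

Fix a finite set $V$ of variables, and let $\Delta^d$ be the set of $\alpha\in\Z_{\ge0}^V$ with coordinate sum $d$. For degree $d$ forms $f=\sum a_\alpha\x^\alpha$ and $g=\sum b_\alpha\x^\alpha$ with nonnegative coefficients, and $0<p<1$, put
\[
f\mathbin{\#_p}g\coloneqq\sum_{\alpha\in\Delta^d}a_\alpha^p\,b_\alpha^{1-p}\,\x^\alpha.
\]
Then $Z_{c^p}=Z_c\mathbin{\#_p}\prod_i(x_i+y)$, and one may ask which polynomials can take the place of $\prod_i(x_i+y)$. We say that $g$ satisfies the \emph{tetrad relations} if
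\begin{equation}\label{eq:tetrad}
b_{\gamma+e_i+e_j}\,b_{\gamma+e_k+e_l}=b_{\gamma+e_i+e_k}\,b_{\gamma+e_j+e_l}
\quad\text{for all $\gamma\in\Delta^{d-2}$ and distinct $i,j,k,l\in V$.}
\end{equation}
They hold whenever the coefficients have the product form $b_\alpha=\prod_iw_i(\alpha_i)$.

\begin{theorem}\label{thm:centers}
For a form $g=\sum b_\alpha\x^\alpha$ of degree $d\ge2$ with nonnegative coefficients, the following are equivalent.
\begin{enumerate}[(1)]\itemsep 3pt
\item The polynomial $g$ is Lorentzian and satisfies the tetrad relations.
\item For every Lorentzian $f$ of degree $d$ and every $0<p<1$, the polynomial $f\mathbin{\#_p}g$ is Lorentzian.
\item For every M-convex function $\mu$ on $\Delta^d$ and every $0<q\le1$, the polynomial $\sum_\alpha q^{\mu(\alpha)}b_\alpha\x^\alpha$ is Lorentzian.
\end{enumerate}
\end{theorem}

For $g=(\sum_ix_i)^d$, statements (2) and (3) are \cite[Proposition 3.25 and Theorem 3.14]{BH}, both of which we use. For $g=\prod_i(x_i+y)$, they are Theorem~\ref{thm:power} and \cite[Theorem 1.5]{ACDEHW}. Condition (2) says that, in logarithmic coordinates, the space of Lorentzian polynomials is star-shaped about $g$; star-shapedness is used in \cite{BHKL} to study the topology of such spaces. In three variables \eqref{eq:tetrad} is vacuous, so every Lorentzian $g$ qualifies.

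\subsection{Inequalities for principal minors}

For strongly Rayleigh functions, ultra log-concavity continues beyond $p=1$, up to a sharp threshold.

\begin{theorem}\label{thm:newton}
For $p>0$, the following are equivalent.
\begin{enumerate}[(1)]\itemsep 3pt
\item We have $p\le2$.
\item The sequence $I_k(c^p)$ is ultra log-concave for every strongly Rayleigh function $c$.
\item The sequence $\sum_{|S|=k}(\det A_S)^p$ is unimodal for every real positive semidefinite matrix $A$.
\end{enumerate}
\end{theorem}

For principal minors, the case $p=1$ consists of Newton's inequalities for the eigenvalues of $A$, the case $p=2$ follows from a real-rootedness theorem of Borcea and Br\"and\'en \cite{BB}, and the limit $p\to0$ is Mason's inequality for matroids realizable over $\R$.

Given vectors $v_1,\dots,v_n\in\R^d$, let $|v_S|$ be the $|S|$-dimensional volume of the parallelotope spanned by $(v_i)_{i\in S}$, and set
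\[
M_k(r)\coloneqq\binom nk^{-1}\sum_{|S|=k}|v_S|^r\qquad(r>0).
\]
Applied to Gram matrices, Theorem~\ref{thm:newton} says that $M_k(r)^2\ge M_{k-1}(r)M_{k+1}(r)$ holds for all configurations if and only if $r\le4$. In particular, the intrinsic volumes $\sum_{|S|=k}|v_S|$ of a zonotope with $n$ generators satisfy \eqref{eq:M}. Brazitikos and McIntyre \cite{BM} proposed this last inequality as a route to the case $r=1$ of the following statement, which is their Conjecture~1.

\begin{theorem}\label{thm:maclaurin}
For all $r>0$ and $2\le k\le n$, we have $M_k(r)^{1/k}\le M_{k-1}(r)^{1/(k-1)}$. If $M_k(r)>0$, equality holds if and only if the vectors are pairwise orthogonal and of equal length.
\end{theorem}

They proved the limiting cases $r=0,\infty$ and, for $n=d$, the case $r=2$ and the case $r=1$ with $k\in\{2,3,d\}$. For $r\le4$ the inequality follows from Theorem~\ref{thm:newton}. Since Newton's inequalities fail for $r>4$, we prove Theorem~\ref{thm:maclaurin} by a separate entropy argument.

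\subsection{An inequality for distance matrices}

For symmetric matrices, $A\le B$ means that $B-A$ is positive semidefinite. We write $\J$ for the all-ones matrix, $A\circ B$ for the entrywise product, and $A^{\circ p}$ for the entrywise power.

\begin{theorem}\label{thm:matrix}
Let $n\ge 2$ and $\lambda>0$, and let $X$ be a symmetric $n\times n$ matrix with nonnegative entries and zero diagonal. If $X\le\lambda\J$, then
\[
X^{\circ p}\le\lambda^p\Big(1-\frac1n\Big)^{1-p}\J\quad\text{for all }0<p<1.
\]
The constant is best possible for all $n$, $\lambda$, and $p$.
\end{theorem}

The hypothesis says that $X_{ij}=\frac12|u_i-u_j|^2$ for some points $u_i$ on a sphere of radius $\sqrt\lambda$. On nonnegative test vectors the conclusion follows from H\"older's inequality; the content of the theorem lies in vectors of mixed sign.

If $X$ is an ultrametric bounded by $1$, so is $X^{\circ1/p}$. The matrix $\J-X^{\circ1/p}$ is the integral over $t\in[0,1]$ of the indicator matrices of the equivalence relations $X_{ij}^{1/p}\le t$, and hence is positive semidefinite. Applying Theorem~\ref{thm:matrix} to $X^{\circ1/p}$ and letting $p\to0$ gives $X\le(1-\frac1n)\J$, which is the tree inequality \cite[Theorem 1.8]{ACDEHW}.

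\section{Distance matrices}

\subsection{Rank one bounds for entrywise powers}

We use Vyb\'iral's refinement of the Schur product theorem \cite{Vybiral}, and include its short proof.

\begin{lemma}\label{lem:vybiral}
If $\Phi$ is a real positive semidefinite $n\times n$ matrix and $v\in\R^n$, then
\[
v^T(\Phi\circ\Phi)v\ge\frac1n\Big(\sum_iv_i\Phi_{ii}\Big)^2.
\]
\end{lemma}

\begin{proof}
This is $\tr(Y^2)\ge\frac1n(\tr Y)^2$ for the symmetric matrix $Y=\Phi^{1/2}\diag(v)\Phi^{1/2}$.
\end{proof}

For Theorem~\ref{thm:centers} we need a weighted form of Theorem~\ref{thm:matrix}.

\begin{proposition}\label{prop:weighted}
Let $m_1,\dots,m_n\ge1$ be real numbers, $N=\sum_im_i$, and $W=\J-\diag(1/m_i)$. Let $X$ be a symmetric matrix with nonnegative entries such that $X\le\lambda\J$, where $\lambda>0$. Then
\[
X^{\circ p}\circ W^{\circ(1-p)}\le\lambda^p\Big(1-\frac1N\Big)^{1-p}\J\quad\text{for all }0<p<1.
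\]
\end{proposition}

As in linear programming bounds for energy \cite{CK}, we subtract from $1-t^p$ its tangent line at the extremal configuration. We then write the remainder as an integral of squares, to which Lemma~\ref{lem:vybiral} applies.

\begin{proof}
If $N=1$, both sides vanish. Otherwise we rescale $X$ so that $\lambda=1-1/N$. Then
\[
G\coloneqq\J-X\ge\J/N,
\]
and we must show that $\J-X^{\circ p}\circ W^{\circ(1-p)}\ge\J/N$. If $m_i=1$, we may replace $X_{ii}$ by $0$, as this preserves the hypothesis and does not change the conclusion. We can therefore write $X_{ii}=(1-1/m_i)\xi_i$ with $\xi_i\ge0$ for every $i$.

For a function $h$ on $[0,\infty)$, define a matrix $h[X]$, depending linearly on $h$, by
\[
h[X]_{ij}=\begin{cases}h(X_{ij})&\text{if $i\ne j$,}\\ \frac1{m_i}h(0)+\big(1-\frac1{m_i}\big)h(\xi_i)&\text{if $i=j$.}\end{cases}
\]
The functions $1$, $t$, and $t^p$ give the matrices $\J$, $X$, and $X^{\circ p}\circ W^{\circ(1-p)}$, respectively.

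Let $\rho$ be the probability measure $\frac{\sin\pi p}{\pi}\frac{s^{p-1}}{1+s}\,ds$ on $(0,\infty)$. The standard formula $t^p=\int\frac{(1+s)t}{t+s}\,d\rho(s)$, valid for $t\ge0$, gives
\begin{equation}\label{eq:integral}
1-t^p=\int\frac{s(1-t)}{t+s}\,d\rho(s)=\int\Big(\frac{s}{1+s}(1-t)+\frac1{1+s}\phi_s(t)^2\Big)d\rho(s),
\end{equation}
where $\phi_s(t)\coloneqq(1-t)\sqrt{s/(t+s)}$. We claim that
\begin{equation}\label{eq:claim}
\phi_s^2[X]\ge\J/N\quad\text{for all }s>0.
\end{equation}
Granting this, \eqref{eq:integral} yields the desired inequality
\[
\J-X^{\circ p}\circ W^{\circ(1-p)}=\int\Big(\frac s{1+s}G+\frac1{1+s}\phi_s^2[X]\Big)d\rho(s)\ge\J/N.
\]

To prove \eqref{eq:claim}, we first check that $\Phi\coloneqq\phi_s[X]$ is positive semidefinite. Since $G\ge0$ and $G_{ii}\le1$, the entries of $G$ lie in $[-1,1]$. The function
\[
\phi_s(1-u)=\sqrt{\frac s{1+s}}\;u\Big(1-\frac u{1+s}\Big)^{-1/2}
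\]
is a power series in $u$ with nonnegative coefficients that converges on $[-1,1]$. By the Schur product theorem, the matrix with entries $\phi_s(X_{ij})=\phi_s(1-G_{ij})$ is positive semidefinite. Moreover,
\[
\phi_s(t)=\sqrt s\,\big((1+s)(t+s)^{-1/2}-(t+s)^{1/2}\big)
\]
is convex on $[0,\infty)$, so $\Phi_{ii}\ge\phi_s(X_{ii})$. Hence $\Phi\ge0$.

The matrices $\phi_s^2[X]$ and $\Phi\circ\Phi$ agree off the diagonal. Since $\phi_s(0)=1$, when $m_i=1$ we have $\phi_s^2[X]_{ii}=\Phi_{ii}=1$, and when $m_i>1$ we have
\[
\phi_s^2[X]_{ii}-\Phi_{ii}^2=\frac1{m_i}\Big(1-\frac1{m_i}\Big)\big(1-\phi_s(\xi_i)\big)^2=\frac{(1-\Phi_{ii})^2}{m_i-1}.
\]
For $v\in\R^n$, Lemma~\ref{lem:vybiral} and the Cauchy--Schwarz inequality now give
\[
v^T\phi_s^2[X]\,v\ge\frac{\big(\sum_iv_i\Phi_{ii}\big)^2}{n}+\sum_{i:\,m_i>1}\frac{\big(v_i(1-\Phi_{ii})\big)^2}{m_i-1}\ge\frac{\big(\sum_iv_i\big)^2}{n+\sum_i(m_i-1)}.
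\]
The last denominator is $N$, which proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Take all $m_i=1$ in Proposition~\ref{prop:weighted}. For sharpness, the matrix $X=\frac{\lambda n}{n-1}(\J-I)$ of the regular simplex satisfies $X\le\lambda\J$, and the two sides of the conclusion agree on the all-ones vector.
\end{proof}

\subsection{Geometric means of Lorentzian matrices}

A symmetric matrix is \emph{Lorentzian} if it has nonnegative entries and at most one positive eigenvalue. This is a closed condition. It passes to principal submatrices and is invariant under \emph{rescaling} $A\mapsto DAD$ by a positive diagonal matrix $D$. By taking a Schur complement, we see that for $a>0$ and a symmetric matrix $A'$ with nonnegative entries,
\begin{equation}\label{eq:schur}
\begin{bmatrix}a&\mathbf 1^T\\ \mathbf 1&A'\end{bmatrix}\text{ is Lorentzian}\iff A'\le a^{-1}\J.
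\end{equation}

\begin{proposition}\label{prop:matrices}
Let $A$ and $W$ be Lorentzian matrices of the same size. Suppose that the off-diagonal entries of $W$ are positive and that $W_{ij}W_{kl}=W_{ik}W_{jl}$ for all distinct $i,j,k,l$. Then $B=A^{\circ p}\circ W^{\circ(1-p)}$ is Lorentzian for all $0<p<1$.
\end{proposition}

\begin{proof}
We may assume that $A\ne0$ and that the size is at least $2$. There are $s_i>0$ with $W_{ij}=s_is_j$ for $i\ne j$. This is clear in size $2$. In larger size we take $s_i=(W_{ij}W_{ik}/W_{jk})^{1/2}$ for distinct $i,j,k$, which by hypothesis does not depend on $j$ and $k$. After rescaling, then, all off-diagonal entries of $W$ equal $1$. Since $A$ is the limit of the Lorentzian matrices $(I+\epsilon\J)A(I+\epsilon\J)$ as $\epsilon\to0^+$, we may also assume that $A$ has positive entries.

Suppose first that $W_{ii}\le1$ for all $i$. Then $B\le A^{\circ p}$. The matrix $A^{\circ p}$ is Lorentzian by the quadratic case of \cite[Proposition 3.25]{BH}, so $B$ is Lorentzian.

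Otherwise, label the indices so that $W_{00}>1$, and let a prime denote deletion of row and column $0$. By \eqref{eq:schur}, $W'\le W_{00}^{-1}\J$. In particular $0\le W_{ii}<1$ for $i\ne0$, so $W'=\J-\diag(1/m_i)$ with $m_i\ge1$. Let $N=\sum_im_i$. Evaluating $W'\le W_{00}^{-1}\J$ on the vector $(m_i)$ gives
\[
1-1/N\le W_{00}^{-1}.
\]
Rescale $A$ so that every entry of its row $0$ is $1$. Then $A'\le\J$ by \eqref{eq:schur}, and Proposition~\ref{prop:weighted} gives
\[
B'\le(1-1/N)^{1-p}\,\J\le W_{00}^{p-1}\J=B_{00}^{-1}\J.
\]
As $B_{0i}=1$ for $i\ne0$, the matrix $B$ is Lorentzian by \eqref{eq:schur}.
\end{proof}

\section{Lorentzian polynomials from distance matrices}

\subsection{Lorentzian polynomials and M-convexity}\label{sec:background}

A function $\mu\colon\Delta^d\to\R\cup\{\infty\}$ is \emph{M-convex} if, whenever $\alpha_i>\beta_i$, there is $j$ with $\alpha_j<\beta_j$ and
\[
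\mu(\alpha)+\mu(\beta)\ge\mu(\alpha-e_i+e_j)+\mu(\beta+e_i-e_j).
\]
A subset of $\Delta^d$ is M-convex if the function equal to $0$ on it and $\infty$ elsewhere is M-convex; we refer to this as the \emph{exchange property}. A set function $\nu$ is \emph{\Mnat-concave} if the function sending the exponent of $\x^Sy^{n-|S|}$ to $-\nu(S)$, and all other exponents to $\infty$, is M-convex \cite{Murota}.

By \cite[Theorem 2.25]{BH}, which may serve as the definition, a form $f$ of degree $d\ge2$ is \emph{Lorentzian} if and only if $\supp f$ is M-convex and the Hessian of $\partial^\gamma f$ is a Lorentzian matrix for each $\gamma\in\Delta^{d-2}$. For $f=\sum a_\alpha\x^\alpha$, this Hessian has entries
\begin{equation}\label{eq:hessian}
(\gamma+e_i+e_j)!\;a_{\gamma+e_i+e_j}.
\end{equation}
Forms of degree at most $1$ with nonnegative coefficients are Lorentzian. We use the following facts from \cite{BH}.
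\begin{enumerate}[(L1)]\itemsep 3pt
\item Lorentzian polynomials are closed under limits, nonnegative linear substitutions, nonnegative directional derivatives, and products (Theorem 2.10, Corollaries 2.11 and 2.32).
\item A bivariate form with nonnegative coefficients is Lorentzian if and only if its coefficient sequence is ultra log-concave (Example 2.26).
\item If $\mu$ is M-convex and $0<q\le1$, then $\sum_\alpha q^{\mu(\alpha)}\x^\alpha/\alpha!$ is Lorentzian (Theorem 3.14).
\end{enumerate}

\subsection{Lorentzian property of geometric means}

The support of $f\mathbin{\#_p}g$ is $\supp f\cap\supp g$, and an intersection of M-convex sets need not be M-convex. The tetrad relations exclude this difficulty.

\begin{lemma}\label{lem:box}
If $g\ne0$ is Lorentzian and satisfies \eqref{eq:tetrad}, then $\supp g=\{\alpha\in\Delta^d:\ell\le\alpha\le u\}$ for some $\ell,u\in\Z_{\ge0}^V$, the inequalities being coordinatewise.
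\end{lemma}

\begin{proof}
Let $\ell_i$ and $u_i$ be the minimum and maximum of $\alpha_i$ on $\Sigma=\supp g$. It suffices to show that if $\alpha\in\Sigma$ and $i\ne j$ satisfy $\alpha_i<u_i$ and $\alpha_j>\ell_j$, then $\alpha+e_i-e_j\in\Sigma$. Indeed, such steps lead from $\alpha$ to any point of $\Delta^d$ between $\ell$ and $u$.

By the exchange property, there are $k\ne i$ and $l\ne j$ with
\[
\alpha+e_i-e_k\in\Sigma\quad\text{and}\quad\alpha+e_l-e_j\in\Sigma.
\]
If $k=j$ or $l=i$, we are done. If $k=l$, the two points differ by $e_i+e_j-2e_k$, and exchanging at the coordinate $j$ gives $\alpha+e_i-e_j\in\Sigma$. Otherwise $i,j,k,l$ are distinct. For $\gamma=\alpha-e_j-e_k$ the left side of \eqref{eq:tetrad} is then positive, so $\gamma+e_i+e_k=\alpha+e_i-e_j$ lies in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
(1)$\Rightarrow$(2). We may assume $g\ne0$. Take $\ell$ and $u$ from Lemma~\ref{lem:box}. An exchange between two points produces points that lie coordinatewise between them, so $\supp f\cap\supp g$ is M-convex.

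Fix $\gamma\in\Delta^{d-2}$, and let $A$, $W$, and $B$ be the Hessians of $\partial^\gamma f$, $\partial^\gamma g$, and $\partial^\gamma(f\mathbin{\#_p}g)$. By \eqref{eq:hessian}, $B=A^{\circ p}\circ W^{\circ(1-p)}$. If $\gamma_i>u_i$ for some $i$, then $B=0$. If $\gamma_i<\ell_i$ for some $i$, then $B$ vanishes outside row and column $i$. Its quadratic form is then zero on a hyperplane, so $B$ has at most one positive eigenvalue. In the remaining case $\ell\le\gamma\le u$. The rows of $B$ with $\gamma_i=u_i$ are zero, and on the other indices $W$ has positive off-diagonal entries. These satisfy $W_{ij}W_{kl}=W_{ik}W_{jl}$ by \eqref{eq:tetrad}, because the factorials on the two sides agree. Hence $B$ is Lorentzian by Proposition~\ref{prop:matrices}.

(2)$\Rightarrow$(3). By (L3), $f=\sum_\alpha q^{\mu(\alpha)/p}\x^\alpha/\alpha!$ is Lorentzian. Hence so is
\[
f\mathbin{\#_p}g=\sum_\alpha q^{\mu(\alpha)}(\alpha!)^{-p}\,b_\alpha^{1-p}\,\x^\alpha,
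\]
and we let $p\to0$.

(3)$\Rightarrow$(1). Taking $\mu=0$ shows that $g$ is Lorentzian. Given $\gamma$ and distinct $i,j,k,l$, the four points $\gamma+e_a+e_{a'}$ with $a\in\{i,l\}$ and $a'\in\{j,k\}$ form an M-convex set. Let $\mu$ be $0$ on this set and $\infty$ elsewhere, and apply $\partial^\gamma$ to the polynomial in (3). With $W$ as above, we find that
\[
\begin{bmatrix}0&P\\P^T&0\end{bmatrix},\qquad\text{where }P=\begin{bmatrix}W_{ij}&W_{ik}\\W_{lj}&W_{lk}\end{bmatrix},
\]
is Lorentzian. The number of its positive eigenvalues is the rank of $P$. Thus $\det P=0$, which is \eqref{eq:tetrad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
We may assume $n\ge2$ and $p<1$. The polynomial $g=\prod_i(x_i+y)$ is Lorentzian by (L1). Its coefficients have product form, with $w_i$ the indicator function of $\{0,1\}$ for $i\in E$ and $w_y=1$. By Theorem~\ref{thm:centers}, $Z_{c^p}=Z_c\mathbin{\#_p}g$ is Lorentzian.
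\end{proof}

\subsection{Equality cases}

We pass a null vector down to the quadratic derivatives, in the spirit of \cite{MNY}, and then use the equality case of H\"older's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
Put $b=c^p$. Ultra log-concavity follows from Theorem~\ref{thm:power}, (L1), and (L2) by setting all $x_i$ equal. The stated condition clearly gives equality.

Conversely, suppose that equality holds and $I_k(b)>0$. The means $M_j=I_j(b)/\binom nj$ then satisfy $M_{k+1}=sM_k$ and $M_k=sM_{k-1}$ for some $s>0$. Let $\delta=\sum_{i\in E}\partial_i$ and $L=\delta-s\partial_y$. For $T\subseteq E$ with $|T|\le k-1$, consider the Lorentzian quadratic form
\[
Q_T=\partial^T\delta^{\,k-1-|T|}\,\partial_y^{\,n-k-1}Z_b.
\]
If $Q_T\ne0$, then $T$ is contained in a set of size at most $k+1$ in the support of $b$. Since $M_{k+1}>0$, the exchange property at the coordinate $y$ enlarges this set to one of size $k+1$ in the support. Hence $\delta^2Q_T>0$. A Lorentzian matrix is negative semidefinite on the orthogonal complement of a vector of positive square, so for every $T$,
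\begin{equation}\label{eq:null}
\delta LQ_T=0\quad\text{implies}\quad L^2Q_T\le0,\ \text{ with equality only if }LQ_T=0.
\end{equation}

We claim that $LQ_T=0$ for all $T$. From $\delta^j\partial_y^{n-j}Z_b=n!\,M_j$ we get $\delta LQ_\varnothing=\partial_yLQ_\varnothing=0$, so $LQ_\varnothing=0$ by \eqref{eq:null}. If $LQ_T=0$ and $|T|<k-1$, then $\delta LQ_{T\cup i}=\partial_iLQ_T=0$ for $i\notin T$, and $\sum_{i\notin T}L^2Q_{T\cup i}=L^2Q_T=0$. By \eqref{eq:null}, every $LQ_{T\cup i}$ vanishes. This proves the claim.

Now let $|T|=k-1$ and $Q_T\ne0$; such a $T$ exists because $M_{k-1}>0$. With $m=n-k+1$, the equation $LQ_T=0$ reads
\begin{equation}\label{eq:kernel}
\sum_{i\notin T}b(T\cup i)=sm\,b(T),\qquad\sum_{j\notin T\cup i}b(T\cup ij)=s(m-1)\,b(T\cup i)\quad(i\notin T).
\end{equation}
In particular $b(T)>0$, since otherwise $Q_T=0$. The numbers $v_i=b(T\cup i)/(sm\,b(T))$ form a probability vector on $E\setminus T$. On its support, define
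\[
X_{ii}=0,\qquad X_{ij}=\frac{c(T)\,c(T\cup ij)}{c(T\cup i)\,c(T\cup j)}\quad(i\ne j).
\]
Rescaling the Hessian of $\partial^T\partial_y^{m-2}Z_c$ and applying \eqref{eq:schur} gives $X\le(1-\frac1m)\J$. By \eqref{eq:kernel} and H\"older's inequality,
\[
1-\frac1m=\sum_{i\ne j}v_iv_jX_{ij}^p\le(v^TXv)^p\Big(1-\sum_iv_i^2\Big)^{1-p}\le1-\frac1m.
\]
Therefore $v_i=1/m$ for all $i\notin T$, and the $X_{ij}$ with $i\ne j$ have a common value, which must be $1$. That is,
\[
b(T\cup i)=s\,b(T)\quad\text{and}\quad b(T\cup ij)=s^2\,b(T)\quad\text{for all distinct }i,j\notin T.
\]
If $T'$ is obtained from $T$ by swapping one element, then $b(T\cup T')>0$. Thus $Q_{T'}\ne0$, the same conclusion holds for $T'$, and $b(T')=b(T)$. Any two $(k-1)$-sets are connected by swaps, so the theorem follows.
\end{proof}

\subsection{Polynomial log-concavity}

The next lemma is the coefficient extraction argument of \cite{ACDEHW,CCLW}; see also \cite{Schweitzer}.

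\begin{lemma}\label{lem:pair}
If $c_1$ and $c_2$ are Lorentzian functions on $2^E$, then the rank sequence of $S\mapsto c_1(S)\,c_2(E\setminus S)$ is ultra log-concave.
\end{lemma}

\begin{proof}
Apply $\prod_{i\in E}\partial_i$ to $Z_{c_1}(\x,y)Z_{c_2}(\x,z)$ and set $\x=0$. The result is $\sum_Sc_1(S)c_2(E\setminus S)\,y^{n-|S|}z^{|S|}$. Now use (L1) and (L2).
\end{proof}

\begin{corollary}\label{cor:coeff}
Suppose that the restriction of $c$ to $2^F$ is Lorentzian for every $F\subseteq E$. Let $0<p\le1$ and $I_k(\x)=\sum_{|S|=k}c(S)^p\x^S$. Then, for $0<k<n$, the polynomial
\[
I_k(\x)^2-\Big(1+\frac1{\min(k,n-k)}\Big)I_{k-1}(\x)I_{k+1}(\x)
\]
has nonnegative coefficients.
\end{corollary}

The hypothesis holds for $q^{-\nu}$ with $\nu$ \Mnat-concave, the setting of \cite[Theorem 1.6]{ACDEHW}, and for all strongly Rayleigh functions.

\begin{proof}
Each monomial of $I_{k-1}(\x)I_{k+1}(\x)$ has the form $(\x^T)^2\x^S$, with $S$ and $T$ disjoint, $|S|=2m$, and $|T|=k-m$. Here $1\le m\le\min(k,n-k)$. The function $b(R)=c(T\cup R)^p$ on $2^S$ is Lorentzian: restrict $c$ to $T\cup S$, apply $\partial^T$, and use Theorem~\ref{thm:power}. By Lemma~\ref{lem:pair}, the sequence $N_j=\sum_{|R|=j}b(R)b(S\setminus R)$, $0\le j\le 2m$, is ultra log-concave. Since $N_{m-1}=N_{m+1}$, this gives $N_m\ge(1+\frac1m)N_{m-1}$. The numbers $N_m$ and $N_{m-1}$ are the coefficients of our monomial in $I_k(\x)^2$ and $I_{k-1}(\x)I_{k+1}(\x)$.
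\end{proof}

\section{Newton and Maclaurin inequalities}

\subsection{The range of Newton's inequalities}

The counterexamples for $p>2$ come from orthogonal matrices with small minors.

\begin{lemma}\label{lem:haar}
For each $p\ge1$ there is $\kappa>0$ with the following property. If $D_j$ is the square of a fixed $j\times j$ minor of a Haar-random matrix in $O(N)$, then $\EE[D_j^p]\le(eN)^\kappa\binom Nj^{-p}$.
\end{lemma}

\begin{proof}
Let $G$ be an $N\times j$ matrix of independent standard Gaussians, with top $j\times j$ block $G_1$. In the Gram--Schmidt factorization $G=QR$, the matrix $Q$ is independent of $R$ and is distributed as $j$ columns of a Haar-random matrix. Hence
\[
\EE\big[|\det G_1|^{2p}\big]=\EE[D_j^p]\;\EE\big[\det(G^TG)^p\big]\ge\EE[D_j^p]\Big(\frac{N!}{(N-j)!}\Big)^p
\]
by Jensen's inequality. On the other hand, $(\det G_1)^2$ is a product of independent variables $\chi_1^2,\dots,\chi_j^2$, and
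\[
\EE\big[(\chi_i^2/i)^p\big]=\frac{\Gamma(i/2+p)}{\Gamma(i/2)(i/2)^p}\le1+\frac\kappa i
\]
for some $\kappa$ depending only on $p$, by Stirling's formula. Thus $\EE[|\det G_1|^{2p}]\le(eN)^\kappa (j!)^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
(1)$\Rightarrow$(2). We pair $c$ with its complement, as Schweitzer \cite{Schweitzer} does for \Mnat-concave functions. The function $c^*(S)=c(E\setminus S)$ is strongly Rayleigh, because the coefficients are real and $x\mapsto1/\bar x$ preserves the upper half-plane. Since $p/2\le1$, both $c^{p/2}$ and $(c^*)^{p/2}$ are Lorentzian by Example~\ref{ex:SR} and Theorem~\ref{thm:power}. Lemma~\ref{lem:pair} applied to these two functions gives (2).

(2)$\Rightarrow$(3). Principal minor functions are strongly Rayleigh, and ultra log-concave sequences are unimodal.

(3)$\Rightarrow$(1). Let $p>2$, take $\kappa$ from Lemma~\ref{lem:haar}, and fix an integer $h$ with $h(p-2)>\kappa+1$. For $N>2h$, let $U\in O(N)$ have columns $u_1,\dots,u_N$, and consider the indexed families of vectors
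\[
E=\{e_1,\dots,e_N,u_1,\dots,u_{N-2h}\},\qquad F=\{u_{N-2h+1},\dots,u_N\}.
\]
For $S\subseteq E$, put
\[
c(S)=\sum_{T\subseteq F,\ |S|+|T|=N}\det(S\cup T)^2.
\]
The sets $\{u_1,\dots,u_{N-2h}\}$ and $\{e_1,\dots,e_N\}$ show that $I_{N-2h}(c^p)\ge1$ and $I_N(c^p)\ge1$.

If $|S|=N-h$, then $c(S)$ is a sum of $\binom{2h}h$ terms. Each term is the square of a $j\times j$ minor of $U$ with $h\le j\le N-h$, and distinct pairs $(S,T)$ give minors in distinct positions. For Haar-random $U$, H\"older's inequality and Lemma~\ref{lem:haar} give
\[
\EE\big[I_{N-h}(c^p)\big]\le\binom{2h}h^{p-1}\sum_{j=h}^{N-h}\binom Nj^2\EE[D_j^p]\le\binom{2h}h^{p-1}(eN)^\kappa N\binom Nh^{2-p}.
\]
By the choice of $h$, this tends to $0$ as $N\to\infty$. So for some $N$ and $U$,
\begin{equation}\label{eq:dip}
I_{N-h}(c^p)<\min\big\{I_{N-2h}(c^p),\,I_N(c^p)\big\}.
\end{equation}

It remains to approximate $c$ by principal minors. For $\epsilon\ge0$, let $P_\epsilon=\epsilon I+\sum_{u\in F}uu^T$. By the Cauchy--Binet formula, the coefficient of $\x^S$ in $\det(P_\epsilon+\sum_{v\in E}x_vvv^T)$ is $c(S)$ when $\epsilon=0$. When $\epsilon>0$ it is $\det P_\epsilon\cdot\det A_S$, where $A=(v^TP_\epsilon^{-1}w)_{v,w\in E}$ is positive semidefinite. For small $\epsilon$ the strict inequality \eqref{eq:dip} persists, so (3) fails for $A$.
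\end{proof}

\subsection{Maclaurin's inequalities for all exponents}

The argument is modeled on the entropy approach of Chao and Yu \cite{CY} to the Kruskal--Katona theorem.

\begin{proof}[Proof of Theorem~\ref{thm:maclaurin}]
Write $c(S)=|v_S|^r$ and $M_j=M_j(r)$. We may assume $M_k>0$. Choose a random sequence $(Y_1,\dots,Y_k)$ of distinct indices with probability proportional to $c(\{Y_1,\dots,Y_k\})$. This sequence is exchangeable. For $0\le j\le k$, let $R_j$ be the relative entropy of $(Y_1,\dots,Y_j)$ with respect to the uniform distribution on sequences of $j$ distinct indices, and put
\[
\lambda_j=\EE\big[\log c(\{Y_1,\dots,Y_j\})\big],\qquad\psi_j=\lambda_j-R_j.
\]
These numbers are finite, and $\lambda_0=R_0=0$. By Gibbs' inequality, $\psi_j\le\log M_j$, with equality exactly when the law of $(Y_1,\dots,Y_j)$ is proportional to $c$. In particular $\psi_k=\log M_k$.

The sequence $\lambda_j$ is concave, by exchangeability and the Hadamard--Fischer inequality $c(T\cup ab)\,c(T)\le c(T\cup a)\,c(T\cup b)$. We show that $R_j$ is convex. For $0<j<k$ and $m=n-j+1$, exchangeability gives
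\[
R_{j+1}-2R_j+R_{j-1}=\mathrm{I}(Y_j;Y_{j+1}\mid Y_1,\dots,Y_{j-1})+\log\Big(1-\frac1m\Big),
\]
where $\mathrm I$ denotes conditional mutual information. Given $Y_1,\dots,Y_{j-1}$, the indices $Y_j$ and $Y_{j+1}$ have the same law $\pi$ on an $m$-element set, and they are distinct. Their joint law is thus supported on a set of $(\pi\otimes\pi)$-measure $1-\sum_i\pi_i^2\le1-\frac1m$. So its relative entropy with respect to $\pi\otimes\pi$ is at least $-\log(1-\frac1m)$, and equality forces $\pi$ to be uniform. Hence $R_j$ is convex, $\psi_j$ is concave, and
\[
\frac{\log M_k}k=\frac{\psi_k}k\le\frac{\psi_{k-1}}{k-1}\le\frac{\log M_{k-1}}{k-1}.
\]

Suppose that equality holds. Then $\lambda_j$ and $R_j$ are both linear in $j$. The case $j=1$ above shows that $Y_1$ is uniform, so $R_1=0$ and all $R_j$ vanish. Every pair of distinct indices therefore occurs as $(Y_1,Y_2)$, and $\lambda_2=2\lambda_1$ forces the vectors to be pairwise orthogonal. Finally, $\psi_{k-1}=\log M_{k-1}$ and $R_{k-1}=0$ show that $c$ is constant on $(k-1)$-sets, so the vectors have equal length. The converse is immediate.
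\end{proof}

\end{document}
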